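\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Speed limits for duration-insensitive population passages and quantum gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Population passages allow a qubit, such as an electron on liquid helium, to be controlled without precise timing of the pulses. Here we determine how fast such operations can be. For a Stark-chirped or a resonant drive, the least pulse area that inverts the population with an amplitude error of $n$th order in the duration error is $4\lambda n+0.766\ldots+o(1)$, where $\lambda=0.6627\ldots$ is the Laplace limit. We also find the exact exponent with which the error can decrease over a finite range of durations. Complete NOT and Hadamard gates, phases included, cost $8\lambda n+O(\ln n)$, and every nontrivial single-qubit gate costs $4n+O(n^{1/3})$ when the chirp and the pump phase are both controlled. These values are proved to be necessary and sufficient, and they lie below the areas $\pi n$ and $2\pi n$ of composite passages and gates. Finally, we show that Stark chirps alone cannot give a duration-insensitive two-electron gate, and we construct such an i-SWAP gate with the help of fast local rotations.
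\end{abstract}
\maketitle

\section{Introduction}

A quantum gate has to be accurate although its controls are imperfect, and it has to be completed before the qubit decoheres. These two demands compete, because protection against a control error takes time. The simplest example is an error in the pulse duration. A resonant $\pi$-pulse is fast but must be timed precisely. A Stark-chirped rapid adiabatic passage (SCRAP) tolerates poor timing but needs a large pulse area~\cite{Wei}.

Shi, Wei and Oh~\cite{Shi} proposed using passages to compute with electrons on liquid helium~\cite{Platzman}. They showed by numerical examples that duration-insensitive population transfers are possible for one and two qubits, and that non-adiabatic pulses shorten them. Their work leaves open how short a passage can be at a given level of insensitivity. It also does not protect the relative phases, which a gate requires.

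Related questions have been studied in two ways. The first uses composite sequences~\cite{Wimperis}. To our knowledge, the best constructions available at arbitrary order reduce the amplitude error to $n$th order with an area $\pi n+O(1)$ for a passage~\cite{Torosov,Low} and $2\pi n+O(1)$ for a gate~\cite{Low,Gevorgyan}. Low, Yoder and Chuang~\cite{Low} characterized all sequences of equal resonant pulses and optimized them for a given number of pulses. The second way is optimal control. The fastest pulses that cancel the linear error have been studied analytically~\cite{VanDamme,Dridi}, and a few higher orders numerically~\cite{VanDamme,Cao}. In particular, Van Damme \emph{et al.}~\cite{VanDamme} found inversion areas $1.86\pi$, $2.71\pi$ and $3.56\pi$ for $n=2,3,4$, and noticed that they grow linearly. Recent general bounds on the duration of robust control concern first-order cancellation~\cite{Zeng,Balada}.

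In this paper we find the minimum area over all pulse shapes at high order. The answer involves the Laplace limit $\lambda$, known from Kepler's equation, and a second constant $\kappa$:
\begin{equation}
\frac{\lambda\,e^{\sqrt{1+\lambda^2}}}{1+\sqrt{1+\lambda^2}}=1,\qquad
\lambda=0.66274\ldots,\qquad
\kappa=\frac{\lambda}{\sqrt{1+\lambda^2}}=0.5524\ldots
\end{equation}
Call a pulse \emph{planar} if it uses either a Stark chirp or a variable pump phase, and \emph{unrestricted} if it may use both. As $n\to\infty$, the least areas are as follows.
\begin{center}
\begin{tabular}{lll}
\hline\hline
Operation of order $n$ & Pulse & Least area\\ \hline
Population inversion & planar & $4\lambda n+\kappa\ln4+o(1)$\\
Population inversion & unrestricted\quad & $2n+O(n^{1/3})$\\
Rotation by $\Theta$ about the normal axis\quad & planar & $8\lambda n+4\kappa\ln[2\sin(\Theta/4)]+o(1)$\\
$\pi$-rotation about an in-plane axis & planar & $8\lambda n+O(\ln n)$\\
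Any nontrivial single-qubit gate & unrestricted & $4n+O(n^{1/3})$\\
\hline\hline
\end{tabular}
\end{center}
The slope $4\lambda\approx0.844\pi$ accounts for the linear growth seen in Ref.~\cite{VanDamme}.

The paper proceeds as follows. Section II reduces pulse design to a problem about band-limited functions. Section III treats population passages, including a finite range of durations. Section IV treats single- and two-qubit gates, and Sec.~V discusses the scope of the results.

\section{Driven surface-state electrons and their response to duration errors}

\subsection{The driven qubit}

The qubit consists of the two lowest vertical states of the electron. A pump of amplitude $\xi(t)$ and phase $\phi(t)$ gives the Rabi frequency $\Omega=e\xi z_{01}$, and a dc field gives the Stark shift $\Delta=eE_{dc}(z_{11}-z_{00})$~\cite{Shi}. We set $\hbar=1$ and $\sigma_z=|0\rangle\langle0|-|1\rangle\langle1|$. In the rotating-wave approximation,
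\begin{equation}
H(t)=\tfrac12\,\mathbf h(t)\cdot\boldsymbol\sigma,\qquad
\mathbf h=(\Omega\cos\phi,\ \Omega\sin\phi,\ -\Delta).
\end{equation}
A pulse is any integrable $\mathbf h$ on an interval $[0,T]$. It is \emph{chirped} if $h_y=0$, as in SCRAP but with either sign of $\Omega$ allowed, and \emph{resonant} if $h_z=0$. These are the two planar classes. The area of a pulse is
\begin{equation}
A=\int_0^T\sqrt{\Omega^2+\Delta^2}\,dt .
\end{equation}
Under a bound $|\mathbf h|\le h_{\max}$, the shortest duration is the least area divided by $h_{\max}$.

Suppose that the whole pulse is stretched in time by an unknown factor $s$. The resulting propagator $U(s)$ is the value at $t=T$ of the solution of $i\partial_tU=sH(t)U$. Thus $s$ also describes a common amplitude error, and $U(0)=1$. We say that a pulse is a \emph{passage of order $n$}, or a \emph{gate $V\in SU(2)$ of order $n$}, if respectively
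\begin{equation}
P(s)\equiv|U_{00}(s)|^2=O\big((s-1)^{2n}\big),\qquad
U(s)=\pm V+O\big((s-1)^n\big).
\end{equation}
A plain $\pi$-pulse has order one. An adiabatic passage protects $P$ but not $U$, since its two paths acquire the relative dynamical phase $sA$.

Let $B_\tau$ be the set of entire functions of exponential type at most $\tau$ with modulus at most one on the real axis. If $f\in B_\tau$, then $|f(s)|\le e^{\tau|{\rm Im}\,s|}$ and $f'/\tau\in B_\tau$~\cite{Boas}. The propagator is entire in $s$, and the norm of a state grows at a relative rate of at most $|{\rm Im}\,s|\,|\mathbf h|/2$. Hence all matrix elements of $U$ between unit vectors belong to $B_{A/2}$, and $P$ extends to a function in $B_A$. For a planar pulse whose plane has the unit normal $\mathbf e$, we also have
\begin{equation}
U(-s)=\sigma_eU(s)\sigma_e,\qquad \sigma_e=\mathbf e\cdot\boldsymbol\sigma,
\label{sym}
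\end{equation}
because $\sigma_e$ anticommutes with $H$. In particular, $P$ is even in both planar classes.

\subsection{From a response function to a pulse}

We need three converse statements.
\begin{enumerate}
\item[(S1)] If $f\in B_\tau$ is real on the real axis, there are a pulse of area at most $2\tau$ and a constant $W\in SU(2)$ with $[U(s)W]_{00}=f(s)$. If $f$ is even, the pulse can be taken chirped and $W$ real.
\item[(S2)] If $f\in B_\tau$ is odd, there is a resonant pulse of area at most $2\tau$ with $U_{10}(s)=f(s)$.
\item[(S3)] If $a\in B_\tau$ is real and even, with $a(0)=1$ and $a(it)>1$ for $t>0$, then each planar class contains a pulse of area at most $2\tau$ with $P=a^2$.
\end{enumerate}
We derive them as limits of the completion and factorization procedure of quantum signal processing~\cite{Low,Haah}.

For $\eta>0$, form Levitan's periodic approximation
\begin{equation}
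f_\eta(s)=\sum_{k\in\mathbb Z}f(s+k\pi/\eta)\,\frac{\sin^2\eta s}{(\eta s+k\pi)^2}.
\end{equation}
The weights sum to one. Therefore $|f_\eta|\le1$ on the real axis, and $f_\eta\to f$ there as $\eta\to0$. Parity and reality are preserved. By the Paley--Wiener theorem and Poisson summation, $f_\eta$ is a Laurent polynomial in $z=e^{i\eta s}$ with only even powers, and its degree $N$ satisfies $N\eta\le\tau+2\eta$.

We complete $f_\eta$ to an $SU(2)$-valued Laurent polynomial $M$ with even powers and degree at most $N$. For (S1), the Fej\'er--Riesz theorem gives $1-f_\eta^2=|g|^2$, where $g$ has even powers between $-N$ and $N$. Its coefficients are real if $f$ is even. We take $(f_\eta,g)$ as the first column of $M$.

For (S2), write $f_\eta=\sin(2\eta s)Q(c)$, where $c=\cos2\eta s$ and $Q$ is a polynomial. The polynomial $1-(1-c^2)|Q(c)|^2$ is nonnegative for every real $c$. It therefore equals $|R(c)|^2$ for a complex polynomial $R$ with $R(1)=1$. We take $(R,f_\eta)$ as the first column. Then $M=1$ at $s=0$, and $M(-s)=\sigma_zM(s)\sigma_z$.

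Now let $M=\sum_kC_kz^k$ have exact degree $N\ge1$, with all powers of the same parity. The $SU(2)$ property gives
\begin{equation}
C_{-N}=\sigma_y\overline{C_N}\sigma_y,\qquad C_{-N}^\dagger C_N=0 .
\end{equation}
So $C_N$ and $C_{-N}$ have orthogonal one-dimensional ranges. Let $\Pi=(1+\mathbf u\cdot\boldsymbol\sigma)/2$ project onto the range of $C_N$. Then
\begin{equation}
e^{-i\eta s\,\mathbf u\cdot\boldsymbol\sigma}M=[z^{-1}\Pi+z(1-\Pi)]M
\end{equation}
has degree at most $N-1$. If the $C_k$ are real, then $u_y=0$. If $C_{-k}=\sigma_zC_k\sigma_z$, then $\sigma_z\Pi\sigma_z=1-\Pi$ and $u_z=0$. In each case the reduced matrix keeps the symmetry. Iterating, we obtain $M(s)=U(s)M(0)$, where $U$ is generated by at most $N$ rectangular pulses of area $2\eta$ in the required class.

Run these sequences at $|\mathbf h|=1$ and let $\eta\to0$. Along a subsequence, $M(0)$ converges and the controls converge weak-$*$ in $L^\infty$. The limiting control is in the same class, is supported in $[0,2\tau]$, and has $|\mathbf h|\le1$. Each term of the Dyson series converges, and the series has a common summable majorant. This proves (S1) and (S2).

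The chirped case of (S3) follows from (S1), since $a(0)=1$ forces $W=1$. For the resonant case, write $1-a(s)^2=s^2G(s^2)$. The entire function $G$ has order at most $1/2$ and is nonnegative on the whole real axis. In its Hadamard product, keep half of each real zero and one zero of each conjugate pair. This gives an entire $g$ with $G=|g|^2$ on the real axis. The odd function $f(s)=sg(s^2)$ has exponential type, because its zeros are symmetric and their counting function grows at most linearly. It satisfies $|f|^2=1-a^2$ on the real axis, and $|f(it)|^2=a(it)^2-1\le e^{2\tau|t|}$. Hence $f\in B_\tau$, and (S2) applies.

None of the infima below changes if only finite sequences of rectangular pulses are allowed. Indeed, $U(s)$ modulo $(s-1)^n$ obeys a driftless control equation on the finite-dimensional Lie group generated by the controls. Approximating $\mathbf h$ in $L^1$ by a step function changes the endpoint arbitrarily little. By the Chow--Rashevskii theorem~\cite{Agrachev}, finitely many further pulses of arbitrarily small total area restore that endpoint exactly.

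\subsection{Response functions with a multiple zero}

Let $D$ be the complex plane cut along $(-\infty,-1]$ and $[1,\infty)$, and define
\begin{equation}
E(z)=\frac{z\,e^{\sqrt{1-z^2}}}{1+\sqrt{1-z^2}},\qquad
\frac{E'}{E}=\frac{\sqrt{1-z^2}}{z},
\label{E}
\end{equation}
with the principal square root. For $y>0$, the function $\ell(y)=\ln|E(iy)|$ has derivative $\sqrt{1+y^2}/y$. It is increasing and concave, and
\begin{equation}
\ell(\lambda)=0,\qquad \ell'(\lambda)=1/\kappa,\qquad \ell(y)\le(y-\lambda)/\kappa .
\label{ell}
\end{equation}
Suppose that $G\in B_1$ has a zero of order at least $m$ at the origin. We claim that
\begin{equation}
|G(mz)|\le|E(z)|^m,\qquad z\in D.
\label{K1}
\end{equation}
If also $0\le G\le1$ on the real axis, we claim that
\begin{equation}
|G(mz)|\le\big[\tfrac14+o(1)\big]\,|E(z)|^m,\qquad m\to\infty,
\label{K2}
\end{equation}
uniformly in $G$ and on compact subsets of $D$. For the Bessel function $G=J_m$, Eq.~(\ref{K1}) is Kapteyn's inequality~\cite{Watson}. Its proof below is the usual one for incomplete polynomials~\cite{Saff}.

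The ratio $\Phi(z)=G(mz)/E(z)^m$ is analytic in $D$. It is bounded, because $|E(z)|\ge{\rm const}\cdot e^{|{\rm Im}\,z|}$ for large $z$. Since $|E|=1$ on the cuts, the maximum principle gives $|\Phi|\le1$. This is Eq.~(\ref{K1}).

For Eq.~(\ref{K2}), write $1-2G(mz)=(\chi+\chi^{-1})/2$ with $|\chi|\ge1$, and put $v=\ln|\chi|$. This is the Green function of the complement of $[-1,1]$ composed with an entire function. It is continuous and subharmonic, it vanishes on the real axis, and
\begin{equation}
4|G(mz)|-3\le e^{v(z)}\le4|G(mz)|+3 .
\label{v}
\end{equation}
Take a small half-disc on either side of a cut, centered at a point other than $\pm1$. By Eq.~(\ref{E}), $\ln|E|$ has a positive inward derivative on the diameter, so $|E|>1$ inside. By Eqs.~(\ref{K1}) and (\ref{v}), the subharmonic function $v-m\ln|E|$ is at most $\ln7$ in the half-disc, and it vanishes on the diameter. It is therefore at most $\omega\ln7$, where $\omega(z)$ is the harmonic measure of the semicircle. Hence
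\begin{equation}
4|\Phi|\le7^{\omega}+3|E|^{-m}.
\end{equation}
By Montel's theorem, any sequence of such $\Phi$ with $m\to\infty$ has a subsequence that converges locally uniformly in $D$. The limit is bounded by $7^\omega/4$ in each half-disc. Its boundary modulus is thus at most $1/4$, except possibly at $\pm1$ and $\infty$. The maximum principle for bounded functions allows finitely many exceptional points~\cite{Ransford}, so the limit is bounded by $1/4$ throughout $D$. This proves Eq.~(\ref{K2}).

\subsection{Response functions that reach the bound}

The factor $1/4$ is sharp. We show that, for each $\epsilon>0$ and all large even $\nu$, there is a real even $g\in B_1$ with a zero of order $\nu$ at the origin such that $|g(it)|$ increases strictly for $t>0$ and
\begin{equation}
|g(i\nu y)|\ge(\tfrac12-\epsilon)\,e^{\nu\ell(y)},\qquad \tfrac12\le y\le1 .
\label{g}
\end{equation}

Fix $0<r<1$. On the unit circle, $|1-rz^2|\ge\sqrt r\,|1-z^2|$. A sufficiently long Taylor polynomial $R(z)$ of $\sqrt r\,(1-rz^2)^{-1/2}$ therefore obeys $|R|^2|1-z^2|\le1$ there. Put $w(z)=(1-z)R(z)=\sum_jc_jz^j$. Then
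\begin{equation}
w(1)=0,\qquad(-1)^jc_j\ge0,\qquad|w(e^{-2i\theta})|^2\le|\tan\theta| .
\label{w}
\end{equation}
With $w$ fixed, define
\begin{equation}
S(x)=\sqrt{\frac{\pi\nu}{2}}\sum_jc_jJ_{\nu+2j}(x)
=\sqrt{\frac{\nu}{2\pi}}\;{\rm Re}\int_0^\pi w(e^{-2i\theta})\,e^{i(x\sin\theta-\nu\theta)}d\theta ,
\end{equation}
where the second form holds for real $x$. This function is even, has type one, and has a zero of order $\nu$ at the origin.

We first show that $\sup_{x\in\mathbb R}|S(x)|\le1+o(1)$. It suffices to consider sequences with $x/\nu\to\rho\in[0,\infty]$. We use stationary phase and van der Corput's estimates~\cite{Stein}.
\begin{itemize}
\item If $\rho<1$, there is no stationary point, and the integral is $O(1/\nu)$.
\item If $1<\rho<\infty$, there is one nondegenerate stationary point $\beta$, with $\cos\beta=\nu/x$. The second derivative of the phase there is $-\nu\tan\beta$. So $|S|\le|w(e^{-2i\beta})|/\sqrt{\tan\beta}+o(1)\le1+o(1)$.
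\item If $\rho=\infty$, the interval $[\pi/4,3\pi/4]$ contributes $O(x^{-1/2})$ and the rest contributes $O(1/x)$. So $S\to0$.
\item If $\rho=1$, fix a small $t_0>0$. The interval $[t_0,\pi]$ contributes $O(1/\nu)$. On $[t,2t]\subset(0,t_0]$, the amplitude and its variation are $O(t)$, while the second derivative of the phase has size $\nu t$. The contribution is $O(\sqrt{t/\nu})$. Summing over dyadic intervals gives $\limsup|S|=O(\sqrt{t_0})$, so $S\to0$.
\end{itemize}

On the imaginary axis,
\begin{equation}
|S(it)|=\sqrt{\pi\nu/2}\,\sum_j(-1)^jc_jI_{\nu+2j}(t),
\end{equation}
which increases strictly by Eq.~(\ref{w}). For fixed $j$, Debye's uniform expansion~\cite{DLMF} gives
\begin{equation}
I_{\nu+2j}(\nu y)=\frac{[1+o(1)]\,q^{2j}e^{\nu\ell(y)}}{\sqrt{2\pi\nu}\,(1+y^2)^{1/4}},\qquad
q=\frac{y}{1+\sqrt{1+y^2}},
\label{Debye}
\end{equation}
uniformly for $1/2\le y\le1$. Therefore
\begin{equation}
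|S(i\nu y)|=\big[\tfrac12+o(1)\big]\frac{w(-q^2)}{(1+y^2)^{1/4}}\,e^{\nu\ell(y)} .
\end{equation}
As $r\to1$ and $R$ is lengthened, $w(-q^2)$ tends uniformly to $[(1+q^2)/(1-q^2)]^{1/2}=(1+y^2)^{1/4}$. For a suitable fixed $w$, the function $g=S/\max(1,\sup_{\mathbb R}|S|)$ thus satisfies Eq.~(\ref{g}).

\section{Fastest duration-insensitive operations I: population passages}

Passages and gates lead to the same scalar problem. For fixed $0<p\le1$, we seek the least $b$ for which there is a function $F$ with
\begin{equation}
F\in B_b,\qquad0\le F\le1\ \text{on }\mathbb R,\qquad F(0)=p,\qquad F(s)=O\big((s-1)^{2n}\big).
\label{F}
\end{equation}
We denote the infimum by $b_n(p)$, and by $b_n^{\rm ev}(p)$ when $F$ is required to be even.

\subsection{Passages with planar pulses}

Let $F$ be even and put $G(x)=F(\sqrt{1+x^2/b^2})$. This is an entire function in $B_1$ with values in $[0,1]$ on the real axis. It has a zero of order at least $4n$ at the origin, and $G(ib)=p$. Equations (\ref{ell}) and (\ref{K1}) give, for every $n$,
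\begin{equation}
b\ge4\lambda n+\kappa\ln p .
\label{alln}
\end{equation}
For large $n$ we may therefore assume $1/2\le b/4n\le1$. Equation (\ref{K2}) then improves the bound to $b\ge4\lambda n+\kappa\ln(4p)-o(1)$.

Conversely, take $g$ from Sec.~II\,D with $\nu=2n$, and choose $\tau$ so that $|g(i\tau)|=\sqrt p$. By Eq.~(\ref{g}) and $\ell'(\lambda)=1/\kappa$,
\begin{equation}
\tau\le2\lambda n+\kappa\ln\frac{\sqrt p}{1/2-\epsilon}+o(1).
\end{equation}
Put $a(s)=\pm g(\tau\sqrt{s^2-1})$, with the sign chosen so that $a(0)=\sqrt p$. For real $|s|\ge1$ the argument of $g$ is real, so $|a|\le1$. For $|s|\le1$, monotonicity gives $|a|\le\sqrt p$. Hence $a\in B_\tau$, and $F=a^2$ satisfies Eq.~(\ref{F}) with $b=2\tau$. Since $\epsilon$ is arbitrary,
\begin{equation}
b_n^{\rm ev}(p)=4\lambda n+\kappa\ln(4p)+o(1).
\label{bev}
\end{equation}

For a planar passage, $F=P$ satisfies Eq.~(\ref{F}) with $p=1$ and $b=A$. For $p=1$, the function $a$ just constructed has $a(it)>1$, so (S3) realizes it with area at most $2\tau$. We conclude that \emph{in either planar class, the least area $A_n$ of a passage of order $n$ satisfies}
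\begin{equation}
A_n=4\lambda n+\kappa\ln4+o(1),\qquad A_n\ge4\lambda n\quad\text{for every }n .
\label{main}
\end{equation}

Without its remainder, Eq.~(\ref{main}) gives $1.93\pi$, $2.78\pi$ and $3.62\pi$ for $n=2,3,4$. These are already close to the numerical optima of Ref.~\cite{VanDamme} quoted in the Introduction.

A single Bessel function is nearly as good. For every $n$, the profile
\begin{equation}
P(s)=I_{2n}^2\big(\tau\sqrt{1-s^2}\big),\qquad I_{2n}(\tau)=1,
\end{equation}
is realized by (S3), because $|J_{2n}|\le1$ on the real axis. By Eq.~(\ref{Debye}), it needs an area of at most $2\tau=4\lambda n+O(\ln n)$.

\subsection{Passages with unrestricted pulses}

A planar passage that is flat at $s=1$ is forced by Eq.~(\ref{sym}) to be flat at the unphysical point $s=-1$ as well. Using the chirp and the phase together removes this cost.

For a general $F$, apply Eq.~(\ref{K1}) to $G(x)=F(1-x/b)$ with $m=2n$. If $b<2n$, Eq.~(\ref{E}) gives
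\begin{equation}
\ln p\le-2n\int_{b/2n}^1\frac{\sqrt{1-t^2}}{t}\,dt\le-\frac{4n}{3}\Big(1-\frac{b}{2n}\Big)^{3/2}.
\label{edge}
\end{equation}
Thus $b\ge2n-O(n^{1/3})$, and $b\ge2n$ when $p=1$.

For the converse, recall that $|J_n|$ takes its largest real value at its first maximum $j_n'=n+O(n^{1/3})$~\cite{Watson}. Put
\begin{equation}
a(s)=J_n\big(\tau(1-s)\big)/J_n(j_n'),
\end{equation}
with $\tau\le j_n'$ chosen so that $a(0)=\sqrt p$. Then $a\in B_\tau$, and $F=a^2$ is admissible with $b=2\tau$. Therefore
\begin{equation}
b_n(p)=2n+O(n^{1/3}).
\label{bgen}
\end{equation}
For $p=1$, (S1) realizes $U_{00}=a$. So \emph{the least area of an unrestricted passage of order $n$ lies between $2n$ and $2j_n'=2n+O(n^{1/3})$.}

\subsection{Passages over a finite range of durations}

Suppose now that we only know $|s-1|\le\delta$, with $0<\delta<1$. Let $\varepsilon(A)$ be the infimum of $\max_{|s-1|\le\delta}P(s)$ over pulses of area at most $A$ in either planar class. Put $d=1-\delta$ and $\alpha=2\sqrt\delta$, and for $k>\alpha$ define
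\begin{equation}
L_1(k)=\int_\alpha^k\sqrt{\frac{k^2-x^2}{x^2-\alpha^2}}\,dx,\qquad
L_2(k)=\int_0^d\sqrt{\frac{k^2+t^2}{\alpha^2+t^2}}\,dt .
\end{equation}
The ratio $L_1/k$ increases from $0$ to $\infty$, while $L_2/k$ is positive and decreasing. There is thus a unique $k$ with $L_1(k)=L_2(k)$, and we call this common value $\gamma(\delta)$. We show that
\begin{equation}
e^{-\gamma A}\le\varepsilon(A)\le e^{-\gamma A+o(A)},
\label{window}
\end{equation}
where the lower bound holds for every $A$.

For the lower bound, take a pulse with worst error $\varepsilon$ and put $G(x)=P(\sqrt{x^2+d^2})$. Then $G\in B_A$, $G(id)=1$, and $G\le\varepsilon$ on $[-\alpha,\alpha]$. In the upper half-plane, let
\begin{equation}
u(x)=-\gamma+{\rm Re}\int_\alpha^x\sqrt{\frac{k^2-t^2}{t^2-\alpha^2}}\,dt ,
\end{equation}
with the root positive on $(\alpha,k)$. The integrand is real on the two gaps $\alpha<|t|<k$ and imaginary on the rest of the real axis. Hence $u$ extends harmonically across the gaps by $u(\bar x)=u(x)$. It equals $-\gamma$ on $[-\alpha,\alpha]$ and vanishes on the real rays $|x|\ge k$. Moreover, $u=|{\rm Im}\,x|+O(1)$ and $u(id)=L_2-\gamma=0$.

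The function $\ln|G|-Au$ is subharmonic and bounded above on the complement of the segment and the rays. It is at most $\ln\varepsilon+\gamma A$ on the segment, it is at most zero on the rays, and it vanishes at $id$. The two-constants theorem~\cite{Ransford} gives
\begin{equation}
0\le\omega_0(\ln\varepsilon+\gamma A),
\label{two}
\end{equation}
where $\omega_0>0$ is the harmonic measure of the segment at $id$. This proves the lower bound.

For the upper bound, fix $k'\in(\alpha,k)$, so that $L_1(k')<L_2(k')$. Consider
\begin{equation}
y''+\tau^2(k'^2-\alpha^2\cos^2\theta)\,y=0,\qquad y'(0)=y'(\pi/2)=0 .
\label{Mathieu}
\end{equation}
This is a regular Sturm--Liouville problem, so its eigenvalues obey $\tau_j\to\infty$ and $\tau_{j+1}/\tau_j\to1$. Its eigenfunctions are even $\pi$-periodic Mathieu functions. By Whittaker's integral equation~\cite{DLMF}, $y(\theta)=Y(\alpha\cos\theta)$, where $Y(x)$ is a constant multiple of $\int_0^{\pi/2}\cos(\tau x\cos t)\,y(t)\,dt$. Thus $Y$ is even and entire, of type at most $\tau$. We normalize it by $Y(0)=1$ and estimate it in three regions, with constants independent of $\tau$.
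\begin{itemize}
\item For $x\in[-\alpha,\alpha]$, the coefficient $Q=k'^2-\alpha^2\cos^2\theta$ is positive. The logarithmic derivative of $y^2+y'^2/(\tau^2Q)$ is bounded by $|Q'/Q|$. Hence $|Y|\le C$.
\item For $x=i\alpha\sinh t$, the equation becomes $y''=\tau^2(k'^2+\alpha^2\sinh^2t)y$, with $y(0)=1$ and $y'(0)=0$. The solution increases strictly. The Liouville--Green estimate~\cite{Olver} gives $Y(id)=e^{\tau L_2(k')+O(1)}$.
\item For $x=\alpha\cosh t$, we have $y''=\tau^2Qy$ with $Q=k'^2-\alpha^2\cosh^2t$, $|y(0)|\le C$ and $y'(0)=0$. On an interval ending just beyond the zero of $Q$, choose a smooth positive $\tilde Q\ge|Q|$ with $\int\tilde Q^{1/2}dt<L_2(k')$. This is possible because $L_1(k')<L_2(k')$. Replacing $Q$ by $\tilde Q$ majorizes the Volterra series, and the same estimate gives $|y|+|y'|/\tau\le C'\exp(\tau\int\tilde Q^{1/2}dt)$. Beyond this interval $|Q|$ increases, so $y^2+y'^2/(\tau^2|Q|)$ decreases.
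\end{itemize}
For large $\tau$ it follows that $|Y|\le Y(id)$ on the real axis. The function $a(s)=Y(\sqrt{s^2-d^2})/Y(id)$ then satisfies the hypotheses of (S3). It gives a pulse of area at most $2\tau$ with $P=O(e^{-2\tau L_2(k')})$ for $|s-1|\le\delta$. Using $\tau_{j+1}/\tau_j\to1$ and letting $k'\to k$ proves Eq.~(\ref{window}).

Planar sequences of $\pi$-pulses, including the Chebyshev sequences of Ref.~\cite{Low}, cannot reach this exponent for any $\delta$. Their $P$ has period two. It is therefore also at most $\varepsilon$ on distant translates of the window, which correspond to a subset of the rays with some harmonic measure $\omega_1>0$. This adds $\omega_1\ln\varepsilon$ to the right side of Eq.~(\ref{two}), and limits their exponent to $\gamma\omega_0/(\omega_0+\omega_1)<\gamma$.

\section{Fastest duration-insensitive operations II: quantum gates}

\subsection{Single-qubit rotations}

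Let $V$ be a rotation by a fixed angle $0<\Theta\le\pi$, realized to order $n$ with $U(1)=\pm V$. For real $s$,
\begin{equation}
F(s)=\tfrac12\big[1\mp\tfrac12{\rm tr}\,V^\dagger U(s)\big]=\tfrac14\|U(s)\mp V\|^2 .
\end{equation}
This function satisfies Eq.~(\ref{F}) with $b=A/2$. Its value at zero is either $\sin^2(\Theta/4)$ or $\cos^2(\Theta/4)$, and the first is never the larger. If the pulse is planar and the axis of $V$ is normal to its plane, then $F$ is even by Eq.~(\ref{sym}).

Conversely, take $F$ satisfying Eq.~(\ref{F}) with $p=\sin^2(\Theta/4)$, and apply (S1) to $f=1-2F$. The pulse has area at most $2b$. Since $[UW]_{00}=1-O((s-1)^{2n})$, unitarity gives $U=W^{-1}+O((s-1)^n)$. Also $W_{00}=\cos(\Theta/2)$, so $W^{-1}$ is a rotation by $\Theta$. If $F$ is even, then $W$ is real and its axis is $\pm y$, normal to the chirped plane. A rigid rotation of $\mathbf h(t)$ moves the axis to any desired direction without changing the area.

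Equations (\ref{bev}) and (\ref{bgen}) now give \emph{the least areas of gates of order $n$:}
\begin{align}
A&=8\lambda n+4\kappa\ln[2\sin(\Theta/4)]+o(1)&&\text{(planar pulses, normal axis)},\\
A&=4n+O(n^{1/3})&&\text{(unrestricted pulses, any axis)}.
\end{align}
The first line covers all phase gates made with resonant pulses and all $y$-rotations made with chirped pulses.

\subsection{NOT and Hadamard gates}

Up to a global phase, the NOT and Hadamard gates are $\pi$-rotations about axes in the chirped plane. We show that \emph{the least area of a planar $\pi$-rotation of order $n$ about an in-plane axis is}
\begin{equation}
A=8\lambda n+O(\ln n).
\label{not}
\end{equation}

Put $\tau=A/2$ and $\nu=4n-2$. Since $V$ anticommutes with $\sigma_e$, the function $f=\pm\frac12{\rm tr}\,V^\dagger U$ is odd. It obeys $f(s)=1-O((s-1)^{2n})$. Thus $f'/\tau\in B_\tau$ is even and has a zero of order at least $2n-1$ at $s=1$. The substitution of Sec.~III\,A, with Eqs.~(\ref{ell}) and (\ref{K1}), gives $|f'(s)|\le\tau e^{(\tau-\lambda\nu)/\kappa}$ on $[0,1]$. Because $\int_0^1f'ds=1$, we obtain $\tau\ge\lambda\nu-O(\ln\nu)$.

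For the converse, let $\nu$ be large, take $\tau=\lambda\nu+2\ln\nu$, and define
\begin{equation}
f(s)=\frac1Z\int_0^sI_\nu\big(\tau\sqrt{1-t^2}\big)dt,\qquad
Z=\int_0^1I_\nu\big(\tau\sqrt{1-t^2}\big)dt .
\end{equation}
This function is odd and of type $\tau$. It increases from $0$ to $1$ on $[0,1]$, and $1-f=O((s-1)^{2n})$. Restricting the second integral to $t\le\tau^{-1/2}$ gives $Z\ge\tau^{-1/2}I_\nu(\tau-1)$. By Eq.~(\ref{Debye}) and $\ell'\ge1$, it follows that $Z\to\infty$.

It remains to bound $f$ for $s>1$. Since $\nu/2$ is odd,
\begin{equation}
1-f(s)=\frac1{\tau Z}\int_0^{\tau\sqrt{s^2-1}}\psi(x)\mu(x)\,dx,\qquad
\psi=\sqrt x\,J_\nu(x),\quad\mu=\sqrt{\frac{x}{\tau^2+x^2}} .
\end{equation}
We compare successive arches of the integrand, following Sturm and Makai~\cite{Makai}. The function $\psi$ obeys $\psi''+[1-(\nu^2-\frac14)/x^2]\psi=0$, whose coefficient increases with $x$. Let $j_1<j_2<\cdots$ be its positive zeros. Both $j_1$ and $j_2$ are $\nu+O(\nu^{1/3})$~\cite{Watson}. Sturm comparison shows that the spacings of the zeros decrease, and that
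\begin{equation}
|\psi(j_k+t)|\le|\psi(j_k-t)|,\qquad0\le t\le j_{k+1}-j_k .
\end{equation}
For large $\nu$, all these points exceed $\tau$, and $\mu$ decreases for $x>\tau$. The arches of $\psi\mu$ therefore alternate in sign and decrease in area. The first is positive, and its area is at most $j_1$ because $|\psi\mu|\le1$. Hence $0\le1-f\le j_1/(\tau Z)\le2$ for large $\nu$.

So $f\in B_\tau$, and (S2) gives a resonant pulse of area at most $2\tau$ with $U=-i\sigma_y+O((s-1)^n)$. A rigid rotation supplies any other plane and in-plane axis. This proves Eq.~(\ref{not}).

\subsection{The two-qubit gate}

In the rotating-wave model of Ref.~\cite{Shi}, two electrons have the permanent Coulomb coupling
\begin{equation}
H_{12}=\zeta_z\,\sigma_1^z\sigma_2^z+\zeta_\perp(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+),\qquad\zeta_z\ne0 .
\end{equation}
Stark chirps add terms proportional to $\sigma_1^z$ and $\sigma_2^z$. The propagator then leaves $|00\rangle$ and $|11\rangle$ invariant up to phases, and acts as a block $U_{\rm mid}$ on $|01\rangle$ and $|10\rangle$. Taking traces of the Hamiltonian on these blocks gives, for any chirps,
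\begin{equation}
\frac{\langle00|U|00\rangle\langle11|U|11\rangle}{\det U_{\rm mid}}=e^{-4i\zeta_zTs}.
\end{equation}
This ratio is unaffected by global phases and local $z$-rotations, and its derivative in $s$ is nonzero. Therefore \emph{Stark chirps alone cannot produce a two-qubit gate of order two or higher}, however well they transfer the populations.

The obstruction disappears if instantaneous, error-free single-qubit rotations are available. This is the usual setting of composite two-qubit gates, and we use Jones's idea of running a single-qubit sequence on a two-qubit coupling~\cite{Jones}. The two terms of $H_{12}$ commute, and $\sigma_1^z$ reverses the sign of the second. Hence, for every $s$,
\begin{equation}
\sigma_1^ze^{-isH_{12}t/2}\,\sigma_1^ze^{-isH_{12}t/2}=e^{-is\zeta_zt\,\sigma_1^z\sigma_2^z}.
\end{equation}
Two locally rotated copies of this echo give $\exp[-is|\zeta_z|t(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)]$ in a nominal time $2t$. This operator is the identity on $|00\rangle$ and $|11\rangle$. On the middle block it is a resonant pulse of area $4|\zeta_z|t$, whose phase is set by conjugation with a local $z$-rotation.

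Any finite resonant sequence of area $A$ can thus be run on the middle block in a time $A/(2|\zeta_z|)$. Choosing the gate $i\sigma_x$ from Eq.~(\ref{not}), we obtain \emph{a complete i-SWAP gate of order $n$ in the time}
\begin{equation}
T=\frac{4\lambda n+O(\ln n)}{|\zeta_z|}.
\label{swap}
\end{equation}
The same construction with $\pi$-pulse sequences takes $[\pi n+O(1)]/|\zeta_z|$.

For a lower bound, consider any scheme made of $H_{12}$ and such local rotations, with $U(s)=V+O((s-1)^n)$ and $V$ equal to i-SWAP up to a phase. The function $F=\frac12[1-\frac14{\rm Re}\,{\rm tr}\,V^\dagger U]$, continued from real $s$, satisfies Eq.~(\ref{F}) with $b=\|H_{12}\|T$. Since $U(0)$ is local and $V$ is entangling, $F(0)$ is bounded below by a positive constant. Equation (\ref{edge}) gives
\begin{equation}
T\ge\frac{2n-O(n^{1/3})}{|\zeta_z|+|\zeta_\perp|}.
\end{equation}
The matrix elements of Ref.~\cite{Shi} give $|\zeta_\perp/\zeta_z|\approx0.063$. For these parameters, Eq.~(\ref{swap}) is asymptotically within a factor $1.41$ of the optimum.

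\section{Conclusions and Discussions}

We have determined the cost of making passages and single-qubit gates insensitive to the pulse duration. For a planar passage the least area is known up to a vanishing remainder, and the best error exponent is known for every range $0<\delta<1$. Compared with composite $\pi$-pulses, the area per order falls by about $16\%$ for planar pulses and by about $36\%$ for unrestricted pulses. No further reduction of these slopes is possible. For the pump amplitude $270$~V/m and the dipole length $4.3$~nm used in Ref.~\cite{Shi}, the Rabi frequency is about $1.8\times10^9$~s$^{-1}$. With this value of $h_{\max}$, each additional order of a planar passage costs about $1.5$~ns.

Auxiliary levels do not circumvent the bounds for passages. For any finite number of levels, let $A$ be the time integral of the difference between the largest and smallest eigenvalues of $H$. The probability of remaining in $|0\rangle$ is again in $B_A$, and it is even when $H$ is real. The lower bounds of Sec.~III therefore apply unchanged, with real Hamiltonians taking the place of planar pulses.

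The results concern a uniform stretch of the pulse, or equivalently a common amplitude error. Our constructions use the two-level rotating-wave model and do not address independent detuning errors, timing jitter or decoherence. Three problems remain open: the size of the remainder in Eq.~(\ref{main}), the planar cost of gates outside the two families of Sec.~IV, and the gap between the two bounds on the i-SWAP time.

\begin{thebibliography}{99}
\bibitem{Wei} L. F. Wei, J. R. Johansson, L. X. Cen, S. Ashhab, and F. Nori, Phys. Rev. Lett. \textbf{100}, 113601 (2008).
\bibitem{Shi} X. Shi, L. F. Wei, and C. H. Oh, arXiv:1209.3407.
\bibitem{Platzman} P. M. Platzman and M. I. Dykman, Science \textbf{284}, 1967 (1999).
\bibitem{Wimperis} S. Wimperis, J. Magn. Reson. A \textbf{109}, 221 (1994).
\bibitem{Torosov} B. T. Torosov and N. V. Vitanov, Phys. Rev. A \textbf{83}, 053420 (2011); arXiv:1802.00958.
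\bibitem{Low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{Gevorgyan} B. T. Torosov and N. V. Vitanov, arXiv:1409.6410; H. L. Gevorgyan and N. V. Vitanov, arXiv:2012.14692 and arXiv:2306.10340.
\bibitem{VanDamme} L. Van Damme, Q. Ansel, S. J. Glaser, and D. Sugny, Phys. Rev. A \textbf{95}, 063403 (2017). Their robustness order is our $n-1$.
\bibitem{Dridi} G. Dridi, K. Liu, and S. Gu\'erin, Phys. Rev. Lett. \textbf{125}, 250403 (2020); O. Fresse-Colson, S. Gu\'erin, X. Chen, and D. Sugny, arXiv:2503.11830.
\bibitem{Cao} X. Cao, J. Cui, M. H. Yung, and R.-B. Wu, arXiv:2309.05360.
\bibitem{Zeng} J. Zeng and X.-H. Deng, arXiv:2510.07183.
\bibitem{Balada} L. Balada Gaggioli, arXiv:2610.21596.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, 1954), Chaps. 6 and 11.
\bibitem{Haah} J. Haah, Quantum \textbf{3}, 190 (2019).
\bibitem{Agrachev} A. Agrachev, D. Barilari, and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry} (Cambridge University Press, 2019), Chap. 3.
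\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chaps. 8 and 15.
\bibitem{Saff} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields} (Springer, 1997).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Chaps. 3 and 4.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs. 10.41 and 28.10.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chap. 6.
\bibitem{Makai} E. Makai, Acta Math. Acad. Sci. Hungar. \textbf{3}, 165 (1952).
\bibitem{Jones} J. A. Jones, Phys. Rev. A \textbf{67}, 012317 (2003); see also S. S. Ivanov and N. V. Vitanov, arXiv:1503.08788.
\end{thebibliography}
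\end{document}
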